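\documentclass[a4paper,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{main}{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Shrinkers of the area-preserving curve-shortening flow]
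{Shrinkers of the area-preserving curve-shortening flow:\\
A short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cernomazov showed that the non-circular closed shrinkers of the area-preserving
curve-shortening flow correspond bijectively to the rational numbers between
$1/2$ and $1$. We give a short, self-contained proof. Each candidate curve is
described by its inner radius, after a normalization of scale, and by the ratio
of its extremal curvatures. In these parameters the period and the signed area
are governed by two integrals whose integrands are pointwise monotone. Existence
and uniqueness follow together, and the monotonicity of the energy-period map is
not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X:\bbS^1\times[0,T)\to\bbR^2$ be a smooth family of closed immersed curves.
Write $\sfN$ for the unit tangent rotated by $+\frac\pi2$, $k$ for the curvature
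with respect to $\sfN$, and $\bar k$ for the mean of $k$ with respect to arc
length. The family is an \emph{area-preserving curve-shortening flow} if
\begin{equation}
\dot X=(k-\bar k)\sfN. \tag{\textsc{apcsf}}\label{APCSF}
\end{equation}
This modification of the curve-shortening flow $\dot X=k\sfN$ is due to Gage
\cite{Gag86}. It does not increase length, and it keeps the signed area
$\vol=-\frac12\oint\inner{X}{\sfN}\dd s$ fixed. Gage proved that embedded convex
curves converge to circles. Locally convex curves with self-intersections can
instead become singular, see \cite{WanKon14,SesTsaWan}.

\subsection{Homothetic evolutions}
The simplest singular solutions keep their shape while they contract.

\begin{defi}[shrinker]
An immersion $x:\bbS^1\to\bbR^2$ is an \emph{\eqref{APCSF}-shrinker} if it is the
initial curve of a solution $X$ such that
\[
X(\bbS^1,t)=x_\ast+\psi(t)\bigl(x(\bbS^1)-x_\ast\bigr),\qquad t\in[0,T),
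\]
for some point $x_\ast\in\bbR^2$ and some positive $\mathrm C^1$ function $\psi$
with $\dot\psi\le0$.
\end{defi}

Circles are stationary, so they qualify with $\psi\equiv1$. For the classical
curve-shortening flow, the analogous curves were determined by Abresch and Langer
\cite{AbrLan86} and by Epstein and Weinstein \cite{EpsWei87}. Besides the circle,
there is one for each reduced fraction $m/n$ in $(1/2,\sqrt2/2)$, where $m$ is the
tangent turning index and $n$ the order of rotational symmetry.

\subsection{Results}
We reprove the corresponding theorem for \eqref{APCSF}, which is due to
Cernomazov \cite[Main Result~1]{Cer25}. Curves that differ by a
reparametrization, including a change of orientation, are identified.

\begin{main}[classification of \eqref{APCSF}-shrinkers]
For every pair of coprime $m,n\in\bbN$ with
\[
\frac12<\frac mn<1
\]
there is a non-circular closed \eqref{APCSF}-shrinker with tangent turning index
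$m$ whose image has $n$-fold rotational symmetry. It is strictly locally convex
and unique up to similarity. Every closed \eqref{APCSF}-shrinker is similar to a
single or multiple cover of a circle or of one of these curves.
\end{main}

A non-circular shrinker is a $\lambda$-curve (see Section~\ref{sec:lambda}) that
closes up and has zero area. These are two conditions on a two-parameter family.
In \cite{Cer25} the parameters are $\lambda$ and an energy, and the closing
condition is solved first. This requires the period to decrease with the energy
for each $\lambda\ge0$, a statement conjectured by Chang \cite{Cha17} and proved
in \cite{Cer25} by extending an argument of Andrews \cite{And03}. A second
monotonicity theorem, for the length at fixed period, then isolates the curve of
zero area.

We avoid both theorems by changing the parameters and solving the area condition
first. Scale the curve so that its least and greatest distances from the center
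are $\alpha$ and $1-\alpha$, and let $r$ be the ratio of its extremal curvatures.
Section~\ref{sec:prelim} expresses the semi-period $\Theta$ and a positive
multiple $A$ of the area as integrals over $[0,1]$. Section~\ref{sec:mon} reads
off the following behavior from the integrands.
\[
\begin{array}{c|cc}
 & \text{as $\alpha$ increases} & \text{as $r$ increases}\\ \hline
A & \text{decreases} & \text{decreases}\\
\Theta & \text{increases} & \text{decreases}
\end{array}
\]
By the first row, $\{A=0\}$ is the graph of a decreasing function $\alpha(r)$. By
the second row, $\Theta$ decreases along this graph. Section~\ref{sec:range} shows
that it runs from $\pi$ to $\pi/2$, and Section~\ref{sec:proof} concludes. Only
calculus and basic facts on ordinary differential equations are used.

\begin{rem}[relation to earlier work]
The reduction to $\lambda$-curves of zero area is that of \cite{Cer25}. The first
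integral \eqref{exp} and the closing argument are classical, see
\cite{AbrLan86,EpsWei87,Cha17}. The parameter $r$ and the passage to a fixed
interval of integration appear in \cite{Cer25}, following \cite{Urb99,And03}. The
monotonicity of $\Theta$ at fixed $r$ is also observed in \cite{Cer25}, in terms
of $\lambda$. Describing an arc of constant weighted curvature by its extremal
radii is familiar from weighted isoperimetric problems, see e.g.~\cite{McG21}.
The contribution of this note is to pair $r$ with $\alpha$ and to integrate the
area with respect to $|x|^2$, which gives all four signs in the table. Since we
vary $r$ at fixed $\alpha$ and not at fixed $\lambda$, we do not obtain a new
proof of Chang's conjecture.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

For an immersed curve $x$, let $\sft$, $\sfn$, $\kappa$ and $s$ denote the unit
tangent, normal, curvature and arc length, so that $\sft_s=\kappa\sfn$ and
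$\sfn_s=-\kappa\sft$. We take the \emph{support function} to be
\[
h\coloneqq-\inner{x}{\sfn},
\]
which is positive on a counterclockwise circle about the origin. For a closed
curve, $\oint h\dd s=2\vol[x]$, and this number is invariant under translations.

\begin{lemma}[soliton equation]\label{soliton}
A non-circular immersion $x:\bbS^1\to\bbR^2$ is an \eqref{APCSF}-shrinker if and
only if $\vol[x]=0$ and, after a translation,
\begin{equation}\label{lambda}
\kappa=\delta h+\lambda\qquad\text{for some constants $\delta>0$ and $\lambda\in\bbR$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a shrinker with $x_\ast=0$. Comparing diameters gives $\psi(0)=1$. The
$\mathrm C^1$ map $X/\psi$ takes its values in the null set $x(\bbS^1)$. Its
Jacobian therefore vanishes for $t>0$ by the inverse function theorem, and for
$t=0$ by continuity. Hence its initial velocity
$(\kappa-\bar\kappa)\sfn-\dot\psi(0)x$ is tangent to $x$. This means that
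$\kappa-\bar\kappa=\delta h$ with $\delta=-\dot\psi(0)\ge0$. Since $\kappa$ is not
constant, $\delta>0$, and integration gives $\vol[x]=0$.

Conversely, if $\vol[x]=0$, then integrating \eqref{lambda} gives
$\lambda=\bar\kappa$. With $\psi(t)=\sqrt{1-2\delta t}$, the family $\psi(t)x$ has
normal velocity $\delta h/\psi=(\kappa-\bar\kappa)/\psi$. It thus solves
\eqref{APCSF} after a time-dependent reparametrization.
\end{proof}

\subsection{$\lambda$-curves}\label{sec:lambda}
Solutions of \eqref{lambda} are called \emph{$\lambda$-curves}
\cite{McGRos15,CheWei18}. Dilations preserve this class, changing only $\delta$
and $\lambda$. Every curve satisfies
$h_s=\kappa\inner{x}{\sft}=\frac\kappa2(|x|^2)_s$, so on a $\lambda$-curve
\begin{equation}\label{exp}
\kappa=C\,e^{\delta|x|^2/2}\qquad\text{for a constant $C$.}
\end{equation}
If the curve is closed, then $C\ne0$. Reversing the orientation changes the signs
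of $\kappa$, $h$ and $\lambda$, so we may assume $\kappa>0$.

A curve with $\kappa>0$ can be parametrized by its tangent angle $\theta$, so that
$\sft=(\cos\theta,\sin\theta)$ and $\mathrm d\theta=\kappa\dd s$. With primes
denoting $\theta$-derivatives,
\begin{equation}\label{support}
x=h'\sft-h\sfn,\qquad |x|^2=h^2+h'^2,\qquad h''+h=\frac1\kappa .
\end{equation}
Conversely, for any smooth $h$ with $h''+h>0$, the first formula defines a
strictly locally convex curve with support function $h$, because then
$x'=(h''+h)\sft$. A shift in $\theta$ rotates the curve.

\subsection{A two-parameter family}
By \eqref{lambda} and \eqref{exp}, $h$ is affine in $\kappa$ and $|x|^2$ is affine
in $\log\kappa$. We will rescale $h$ and $|x|^2$ to variables $y$ and $u$ in
$[0,1]$. Their relation then involves the curvature ratio $r$ alone.

\begin{nota}[the functions $y_r$, $u_r$ and $P$]
For $r>1$, define mutually inverse increasing diffeomorphisms of $[0,1]$ by
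\[
y_r(u)\coloneqq\frac{r^u-1}{r-1},\qquad
u_r(y)\coloneqq\frac{\log(1+(r-1)y)}{\log r}.
\]
Furthermore, put
\begin{equation}\label{P}
P(\alpha,y,u)\coloneqq y(1-y)+(1-2\alpha)(u-y)
=\alpha^2+(1-2\alpha)u-(y-\alpha)^2 .
\end{equation}
\end{nota}

\begin{lemma}[dependence on $r$]\label{chord}
Fix $u,y\in(0,1)$. As $r$ runs through $(1,\infty)$, $y_r(u)$ decreases strictly
from $u$ to $0$, and $u_r(y)$ increases strictly from $y$ to $1$.
\end{lemma}

\begin{proof}
The number $y_r(u)$ is the slope of the chord over $[1,r]$ of the strictly concave
function $z\mapsto z^u$. It therefore decreases strictly in $r$, and so the
inverse function increases strictly in $r$. The limits are immediate from the
formulas.
\end{proof}

For $0\le\alpha\le\frac12$ and $r>1$ we define
\begin{equation}\label{integrals}
\Theta(\alpha,r)\coloneqq\int_0^1\frac{\mathrm dy}{\sqrt{P(\alpha,y,u_r(y))}},
\qquad
A(\alpha,r)\coloneqq\int_0^1\frac{y_r(u)-\alpha}{\sqrt{P(\alpha,y_r(u),u)}}\dd u .
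\end{equation}
Lemma~\ref{chord} gives
\begin{equation}\label{dom}
P(\alpha,y,u_r(y))\ge y(1-y),\qquad 0<y<1,
\end{equation}
with strict inequality if $\alpha<\frac12$. In particular,
$\Theta(\alpha,r)<\pi$ for $\alpha<\frac12$. After the substitution $u=u_r(y)$, the
integrand of $A$ is at most $\frac{r-1}{\log r}(y(1-y))^{-1/2}$ in absolute value.
By dominated convergence, $\Theta$ and $A$ are thus finite and continuous on
$[0,\frac12]\times(1,\infty)$.

Now let $0<\alpha<\frac12$ and $r>1$, and consider the initial value problem
\begin{equation}\label{IVP}
y''+y-\alpha=\frac{1}{\delta\bigl(y+\frac1{r-1}\bigr)},\qquad y(0)=y'(0)=0,
\qquad\text{where }\delta\coloneqq\frac{2\log r}{1-2\alpha}.
\end{equation}
The right-hand side equals $\frac{1-2\alpha}{2}\,\frac{\mathrm du_r}{\mathrm dy}$.
Multiplying by $2y'$ and integrating, we get
\begin{equation}\label{FI}
y'^2=P(\alpha,y,u_r(y)).
\end{equation}
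As a function of $y$, the right-hand side of \eqref{FI} is strictly concave and
vanishes at $0$ and $1$, so both zeros are simple. Hence the solution exists on
$\bbR$, is even, increases strictly from $0$ to $1$ on $[0,\Theta]$, and has minimal
period $2\Theta$, where $\Theta=\Theta(\alpha,r)$.

\begin{nota}[the curves $x_{\alpha,r}$]
We write $x_{\alpha,r}:\bbR\to\bbR^2$ for the curve with support function
$h=y-\alpha$, where $y$ solves \eqref{IVP}.
\end{nota}

By \eqref{support} and \eqref{IVP}, this curve has curvature
$\kappa=\delta(y+\frac1{r-1})$. It is therefore a strictly locally convex,
non-circular $\lambda$-curve, and $\kappa_{\max}/\kappa_{\min}=r$. With $u=u_r(y)$,
equations \eqref{P} and \eqref{FI} give
\begin{equation}\label{radius}
|x_{\alpha,r}|^2=\alpha^2+(1-2\alpha)u ,
\end{equation}
so $|x_{\alpha,r}|$ oscillates between $\alpha$ and $1-\alpha$. For
$0<\theta<\Theta$ we have
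$\mathrm ds=\mathrm d\theta/\kappa=\frac{1-2\alpha}{2}\,\mathrm du/\sqrt P$, and hence
\begin{equation}\label{area}
\int_{\{0\le\theta\le\Theta\}}h\dd s=\frac{1-2\alpha}{2}\,A(\alpha,r).
\end{equation}

\begin{prop}[normal form]\label{normal}
Every non-circular closed \eqref{APCSF}-shrinker, parametrized over $\bbR$ by its
tangent angle, is similar to $x_{\alpha,r}$ for some $0<\alpha<\frac12$ and $r>1$.
\end{prop}

\begin{proof}
We may assume \eqref{lambda} and $\kappa>0$. The function $h$ is not constant and
$\oint h\dd s=0$, so $h_{\min}<0<h_{\max}$. Dilate so that $h_{\max}-h_{\min}=1$,
rotate so that $h(0)=h_{\min}$, and put
\[
\alpha\coloneqq-h_{\min}>0,\qquad y\coloneqq h+\alpha,\qquad
r\coloneqq\kappa_{\max}/\kappa_{\min}>1 .
\]
By \eqref{lambda}, $\kappa$ is minimal where $h=-\alpha$ and maximal where
$h=1-\alpha$. At these points $h'=0$, and so $|x|^2=h^2$. Thus \eqref{exp} yields
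\[
2\log r=\delta\bigl((1-\alpha)^2-\alpha^2\bigr)=\delta(1-2\alpha).
\]
It follows that $\alpha<\frac12$ and that $\delta$ has the value given in
\eqref{IVP}. Next, $\kappa_{\max}-\kappa_{\min}=\delta$ gives
$\kappa_{\min}=\delta/(r-1)$, whence $\kappa=\delta(y+\frac1{r-1})$. The identity
$h''+h=1/\kappa$ now says that $y$ solves \eqref{IVP}.
\end{proof}

\subsection{Closing $\lambda$-curves}

\begin{lemma}[closed members of the family]\label{closing}
The curve $x_{\alpha,r}$ is periodic if and only if $\Theta(\alpha,r)/\pi$ is
rational. Suppose that $\Theta(\alpha,r)=\pi m/n$ with $m,n\in\bbN$ coprime.
\begin{enumerate}
\item The minimal period is $2\pi m$. Traversed once, the curve thus has tangent
turning index $m$.
\item The rotations preserving its image form a group of order exactly $n$.
\item The curve, or any multiple cover of it, is an \eqref{APCSF}-shrinker if and
only if $A(\alpha,r)=0$.
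\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{support}, the periods of $x=x_{\alpha,r}$ are the common periods of
$\sft$ and $h$, that is, the nonzero elements of $2\pi\bbZ\cap2\Theta\bbZ$. This
proves the first claim and (i).

For (ii), note that $n\ge2$ because $\Theta<\pi$. By \eqref{support},
$x(\theta+2\Theta)$ is obtained by rotating $x(\theta)$ about the origin through
$2\pi m/n$, and this rotation has order $n$. A rotation preserving the image fixes
the center of the smallest disc containing the image, so this center is the
origin. Every such rotation therefore permutes the points farthest from the
origin. By \eqref{radius} these are the points $x(\Theta+2j\Theta)$, $j\in\bbZ$,
and there are exactly $n$ of them. So there are no further rotations.

Finally, $h$ and $\kappa$ are even and $2\Theta$-periodic. By \eqref{area}, the area
of any cover is a positive multiple of $A(\alpha,r)$, and (iii) follows from
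Lemma~\ref{soliton}.
\end{proof}

\section{Main result}

It remains to solve the system $A(\alpha,r)=0$, $\Theta(\alpha,r)=\pi m/n$.

\subsection{Monotonicity of $\Theta$ and $A$}\label{sec:mon}

\begin{prop}[four monotonicities]\label{mono}\leavevmode
\begin{enumerate}
\item On $(0,\frac12)\times(1,\infty)$, the function $\Theta$ is strictly increasing
in $\alpha$ and strictly decreasing in $r$.
\item On $[0,\frac12]\times(1,\infty)$, the function $A$ is strictly decreasing in
both $\alpha$ and $r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma~\ref{chord}, $u_r(y)-y$ is positive and strictly increasing in $r$ for
$0<y<1$. Hence
\[
P(\alpha,y,u_r(y))=y(1-y)+(1-2\alpha)\bigl(u_r(y)-y\bigr)
\]
is strictly decreasing in $\alpha$ and strictly increasing in $r$.

(ii) Put $F(\alpha,y,u)\coloneqq(y-\alpha)/\sqrt{P(\alpha,y,u)}$ for
$0\le\alpha\le\frac12$ and $0<y\le u<1$, so that
$A(\alpha,r)=\int_0^1F(\alpha,y_r(u),u)\dd u$. From $\partial_yP=-2(y-\alpha)$ and
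$\partial_\alpha P=-2(u-y)$ we obtain
\begin{align}
P^{3/2}\,\partial_yF&=P+(y-\alpha)^2=\alpha^2+(1-2\alpha)u>0,\label{Fy}\\
P^{3/2}\,\partial_\alpha F&=-P+(y-\alpha)(u-y)=-y(1-u)-(1-\alpha)(u-y)<0.\label{Fa}
\end{align}
The monotonicity in $\alpha$ follows from \eqref{Fa}. The monotonicity in $r$
follows from \eqref{Fy}, since $y_r(u)$ is strictly decreasing in $r$.
\end{proof}

\subsection{Curves of zero area and the range of $\Theta$}\label{sec:range}

\begin{prop}[the zero set of $A$]\label{zero}
For each $r>1$ there is exactly one $\alpha(r)\in(0,\frac12)$ with
$A(\alpha(r),r)=0$. The function $r\mapsto\alpha(r)$ is continuous and strictly
decreasing, and it tends to $0$ as $r\to\infty$.
\end{prop}

\begin{proof}
For $\alpha=0$ the integrand of $A$ is positive, so $A(0,r)>0$. By \eqref{Fy} and
$y_r(u)<u$,
\[
A(\tfrac12,r)<\int_0^1F(\tfrac12,u,u)\dd u
=\int_0^1\frac{u-\frac12}{\sqrt{u(1-u)}}\dd u=0 .
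\]
Since $A$ is continuous and strictly decreasing in $\alpha$, there is a unique zero
$\alpha(r)$. For $a\in(0,\frac12)$, the sign of $A(a,r)$ is that of $\alpha(r)-a$.
As $A(a,\cdot)$ is continuous and strictly decreasing, so is $\alpha(\cdot)$.

Finally, fix $a\in(0,\frac12)$ and let $r\to\infty$. Then $y_r(u)\searrow0$ for each
$u\in(0,1)$, so \eqref{Fy} and monotone convergence give
\[
A(a,r)\longrightarrow-\int_0^1\frac{a}{\sqrt{(1-2a)u}}\dd u<0 .
\]
Thus $\alpha(r)<a$ for all large $r$.
\end{proof}

\begin{theo}[semi-periods at zero area]\label{range}
The map $r\mapsto\Theta(\alpha(r),r)$ is a strictly decreasing bijection from
$(1,\infty)$ onto $(\frac\pi2,\pi)$.
\end{theo}

\begin{proof}
The map is continuous. If $r_1<r_2$, then $\alpha(r_1)>\alpha(r_2)$, and
Proposition~\ref{mono}\,(i) gives
\[
\Theta(\alpha(r_1),r_1)>\Theta(\alpha(r_2),r_1)>\Theta(\alpha(r_2),r_2).
\]
By Lemma~\ref{chord} and Proposition~\ref{zero}, for each $y\in(0,1)$,
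\[
P(\alpha(r),y,u_r(y))\longrightarrow
\begin{cases}
y(1-y)&\text{as }r\searrow1,\\
y(1-y)+(1-y)=1-y^2&\text{as }r\to\infty.
\end{cases}
\]
The bound \eqref{dom} permits dominated convergence, so the limits at the two ends
are
\[
\int_0^1\frac{\mathrm dy}{\sqrt{y(1-y)}}=\pi\qquad\text{and}\qquad
\int_0^1\frac{\mathrm dy}{\sqrt{1-y^2}}=\frac\pi2 .\qedhere
\]
\end{proof}

\subsection{Classification}\label{sec:proof}

\begin{proof}[Proof of the Main Result]
Let $m,n$ be coprime with $\frac12<\frac mn<1$. By Theorem~\ref{range}, exactly one
$r>1$ satisfies $\Theta(\alpha(r),r)=\pi m/n$. Let $\gamma_{m,n}$ be the curve
$x_{\alpha(r),r}$ on $\bbR/2\pi m\bbZ$. It is non-circular and strictly locally
convex. By Lemma~\ref{closing}, it is a shrinker with tangent turning index $m$ and
rotational symmetry of order $n$.

Conversely, let $x$ be any non-circular closed shrinker. By
Proposition~\ref{normal} and Lemma~\ref{closing}, it is similar to a cover of some
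$x_{\alpha,r}$ with $A(\alpha,r)=0$ and $\Theta(\alpha,r)=\pi m'/n'$, where $m',n'$ are
coprime. Proposition~\ref{zero} forces $\alpha=\alpha(r)$. Theorem~\ref{range} then
shows that $\frac12<\frac{m'}{n'}<1$ and that $x$ is similar to a $j$-fold cover of
$\gamma_{m',n'}$ for some $j\ge1$.

For uniqueness, suppose in addition that $x$ has tangent turning index $m$ and
$n$-fold rotational symmetry, with $m,n$ as in the first paragraph. Then $m=jm'$,
and $n$ divides $n'$. Since $n'<2m'=2m/j<2n/j$, we must have $j=1$ and $n'=n$. Hence
$x$ is similar to $\gamma_{m,n}$.
\end{proof}

\begin{rem}[ordering of the shrinkers]
The proof also orders the curves $\gamma_{m,n}$. As $m/n$ increases, the ratio
$\kappa_{\max}/\kappa_{\min}=r$ decreases strictly, while the ratio
$\min|x|/\max|x|=\alpha/(1-\alpha)$ increases strictly.
\end{rem}

\begin{rem}[saddle-point property]
For small $\varepsilon>0$, the curves parallel to $\gamma_{m,n}$ have support function
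$h\pm\varepsilon$, curvature $\kappa/(1\pm\varepsilon\kappa)$ and area
$\pm\varepsilon\len[\gamma_{m,n}]+\pi m\varepsilon^2$. Their support functions and
curvatures are thus symmetric about $\theta=0$ and $\theta=\pi m/n$ and monotone in
between, and their areas have opposite signs. From these facts and a theorem of
Wang and Kong \cite{WanKon14}, a saddle-point property of the shrinkers is deduced
in \cite[Main Result~2]{Cer25}. That deduction applies unchanged.
\end{rem}

\begin{thebibliography}{STW17}

\bibitem[AL86]{AbrLan86}
U.~Abresch and J.~Langer,
\emph{The normalized curve shortening flow and homothetic solutions},
J. Differential Geom. \textbf{23} (1986), 175--196.

\bibitem[And03]{And03}
B.~Andrews,
\emph{Classification of limiting shapes for isotropic curve flows},
J. Amer. Math. Soc. \textbf{16} (2003), 443--459.

\bibitem[Cer25]{Cer25}
N.~Cernomazov,
\emph{Shrinkers of the area-preserving curve-shortening flow: Classification and
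saddle-point property}, arXiv:2508.00352.

\bibitem[Cha17]{Cha17}
J.-E.~Chang,
\emph{One dimensional solutions of the $\lambda$-self shrinkers},
Geom. Dedicata \textbf{189} (2017), 97--112; arXiv:1410.1782.

\bibitem[CW18]{CheWei18}
Q.-M.~Cheng and G.~Wei,
\emph{Complete $\lambda$-hypersurfaces of weighted volume-preserving mean curvature
flow}, Calc. Var. Partial Differential Equations \textbf{57} (2018), no.~32.

\bibitem[EW87]{EpsWei87}
C.~L.~Epstein and M.~I.~Weinstein,
\emph{A stable manifold theorem for the curve shortening equation},
Comm. Pure Appl. Math. \textbf{40} (1987), 119--139.

\bibitem[Gag86]{Gag86}
M.~Gage,
\emph{On an area-preserving evolution equation for plane curves},
Contemp. Math. \textbf{51} (1986), 51--62.

\bibitem[McG21]{McG21}
I.~McGillivray,
\emph{Some isoperimetric inequalities in the plane with radial power weights},
arXiv:2104.01961.

\bibitem[MR15]{McGRos15}
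M.~McGonagle and J.~Ross,
\emph{The hyperplane is the only stable, smooth solution to the isoperimetric
problem in Gaussian space}, Geom. Dedicata \textbf{178} (2015), 277--296.

\bibitem[STW17]{SesTsaWan}
N.~Sesum, D.-H.~Tsai and X.-L.~Wang,
\emph{Evolution of locally convex closed curves in nonlocal curvature flows},
arXiv:1708.04827.

\bibitem[Urb99]{Urb99}
J.~Urbas,
\emph{Convex curves moving homothetically by negative powers of their curvature},
Asian J. Math. \textbf{3} (1999), 635--656.

\bibitem[WK14]{WanKon14}
X.-L.~Wang and L.-H.~Kong,
\emph{Area-preserving evolution of nonsimple symmetric plane curves},
J. Evol. Equ. \textbf{14} (2014), 387--401.

\end{thebibliography}

\end{document}
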